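\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem*{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ehat}{\widehat{E(5,10)}}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Twisted supergravity and $E(5,10)$]{Twisted eleven-dimensional supergravity and $E(5,10)$ without homotopy transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

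\begin{abstract}
Raghavendran, Saberi, and Williams showed that the symmetries of their model of minimally twisted eleven-dimensional supergravity on flat space form an $L_\infty$ central extension of the exceptional super Lie algebra $E(5,10)$.
We give a short proof of this theorem by exhibiting the extension as a quotient of a subalgebra of the fields.
The inclusion and the projection preserve all brackets exactly, and both are quasi-isomorphisms by the Poincar\'e lemmas.
The cocycle identity is a consequence, and the nontriviality of the extension is visible on a three-dimensional abelian subalgebra.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

Twisting replaces a supersymmetric field theory by a smaller theory, which can often be described in terms of complex geometry.
Costello and Li extended the procedure to supergravity~\cite{CL}.
In eleven dimensions, Saberi and Williams computed the minimal twist of the free multiplet~\cite{SW}, and Raghavendran, Saberi, and Williams constructed an interacting Batalin--Vilkovisky (BV) theory with those fields~\cite{RSW}.
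Taking up a suggestion of Cederwall~\cite{Ced}, they identified its symmetries in terms of one of the exceptional algebras in Kac's classification~\cite{Kac}.

\begin{thmintro}[\cite{RSW}]
The super $L_\infty$ algebra $\cL$ underlying the theory on $\CC^5\times\RR$ is equivalent to a nontrivial one-dimensional central extension $\Ehat$ of $E(5,10)$.
\end{thmintro}

The purpose of this note is to give a simpler proof.
The full statement, which specifies the cocycle, is Theorem~\ref{thm:main}.
We write down the theory in \S\ref{s:theory} and prove the theorem in \S\ref{s:sym}.
From~\cite{RSW} we take only the definition of the theory.
In \S\ref{s:map}, which the proof does not use, we add a closed formula for an $L_\infty$ quasi-isomorphism from $\Ehat$ to $\cL$.

\subsection*{A geometric description of the argument}

The fields are a vector field $\mu$, a one-form $\gamma$, and two functions $\nu$ and $\beta$, all with Dolbeault--de Rham coefficients.
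Keep only the holomorphic fields with $\nu=0$ and $\dv\mu=0$.
They form a subalgebra $\cH$, on which all brackets of arity greater than three vanish.
Apart from the differential, the brackets of $\cH$ never take $\beta$ as an input, and they depend on $\gamma$ only through $\del\gamma$.
We may therefore forget everything about $\gamma$ except its field strength, and everything about $\beta$ except its value at one point.
Up to a normalization, this gives two strict maps
\[
\cL \;\hookleftarrow\; \cH \;\twoheadrightarrow\; \Ehat,
\qquad (\mu,\gamma,\beta)\mapsto \big(\mu,\del\gamma,\beta(0)\big).
\]
The Poincar\'e lemmas show that neither map changes the cohomology.

\subsection*{Relationship to earlier work}

The proof in~\cite[\S2]{RSW} computes the cohomology of $\cL$ by a spectral sequence, chooses a contraction onto it, applies the homotopy transfer theorem, and determines which trees contribute.
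Raghavendran and Yoo use the same method for variants of BCOV theory~\cite{RY}.
The later works~\cite{RW,HPR} quote the theorem from~\cite{RSW}, and we know of no other proof.
The argument below needs no contraction, transfer theorem, or sum over trees.
It also checks that the class of the cocycle is nonzero, which is stated in~\cite{RSW} without a separate argument.

Several of the ideas have precedents.
It is observed in~\cite[\S2.2]{RSW} that $\nu$ disappears in cohomology and that $\beta$ enters no Lie bracket; there these facts serve to simplify the transfer.
The role of the quartic vertex as a source of the ternary bracket appears, for the residual supersymmetry algebra, in~\cite[\S3.5]{RSW}.
Our projection is modeled on the Kostant--Souriau description of the Poisson algebra of a connected symplectic manifold, in which a function is traded for its Hamiltonian vector field and its value at a point.
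For $L_\infty$ versions of that description, see~\cite{Rog,FRS,CFRZ}.
What we add is the observation that $\Ehat$ is a strict subquotient of $\cL$, so that there is nothing to transfer.

\section{The minimal twist on flat space}
\label{s:theory}

This section fixes signs and records the BRST operator of the theory defined in~\cite[\S1]{RSW}.

\subsection{Conventions}

\subsubsection{}
An $L_\infty$ structure on a super vector space $L$ is an odd formal vector field
\[
Qx=\sum_{k\geq1}\frac1{k!}\,Q_k(x,\dots,x)
\]
on the parity shift $\Pi L$, with $Q^2=0$.
Here $x$ is a general even element of $\Lambda\otimes\Pi L$, for an auxiliary Grassmann algebra $\Lambda$, and $Q$ acts on expressions in $x$ as a left derivation.
The graded-symmetric maps $Q_k$ are recovered by polarization; up to the usual shift signs, they are the brackets.
A super Lie algebra is the case $Qx=-\frac12[x,x]$.

A graded subspace is a subalgebra if $Q$ is tangent to it.
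An $L_\infty$ map is an even formal map without constant term that intertwines the vector fields.
It is \emph{strict} if it is linear, and a \emph{quasi-isomorphism} if its linear term induces an isomorphism on $Q_1$-cohomology.
Two algebras are \emph{equivalent} if a chain of quasi-isomorphisms joins them.

\subsubsection{}
We use coordinates $z_1,\dots,z_5,t$ on $\CC^5\times\RR$, write $\del_i=\del/\del z_i$ and $\Omega=\dd z_1\wedge\dots\wedge\dd z_5$, and sum over repeated indices.
The symbols $\cO$, $\Omega^1$, $\Omega^2_{cl}$, and $\Vect_0$ denote the holomorphic functions, one-forms, closed two-forms, and divergence-free vector fields on $\CC^5$.
Let
\[
\cA=\Omega^{0,\bullet}(\CC^5)\,\widehat\otimes\,\Omega^\bullet(\RR),\qquad D=\dbar+\dd_\RR,
\]
be the dg algebra of smooth forms in the $\dd\bar z_i$ and $\dd t$.
We will use the Poincar\'e lemmas in the following form.
\begin{itemize}
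\item[(P1)] (Dolbeault and de Rham.) The inclusion $(\cO,0)\hookrightarrow(\cA,D)$ is a quasi-isomorphism.
\item[(P2)] (Holomorphic.) The sequence $0\to\CC\to\cO\xrightarrow{\del}\Omega^1\xrightarrow{\del}\Omega^2_{cl}\to0$ is exact.
\end{itemize}

Holomorphic tensors are handled through their components, so that all Koszul signs come from $\Lambda\otimes\cA$.
For a two-form $F=\frac12F_{ij}\,\dd z_i\wedge\dd z_j$, put
\[
(\iota_\mu F)_j=\mu^iF_{ij},\qquad
F(\mu,\mu')=\mu^i\mu'^jF_{ij},\qquad
V^i(F)=\tfrac18\,\epsilon^{ijklm}F_{jk}F_{lm}.
\]
Thus $\iota_{V(F)}\Omega=\frac12F\wedge F$.
In particular, $V(F)$ is divergence-free when $\del F=0$.

\subsection{The action and the BRST operator}

\subsubsection{}
The space of fields is $\cE=\Pi\cA^{\oplus5}\oplus\cA\oplus\cA^{\oplus5}\oplus\Pi\cA$.
A general field is a tuple $(\mu^i,\nu,\gamma_i,\beta)$ of elements of $\Lambda\otimes\cA$, with $\mu^i,\beta$ odd and $\nu,\gamma_i$ even.
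From now on $F=\del\gamma$, so that $F_{ij}=\del_i\gamma_j-\del_j\gamma_i$.
The action, denoted $S_{BF,\infty}+gJ$ in~\cite{RSW}, is
\begin{equation}\label{eq:action}
S=\int\Big(\beta\,D\nu+\gamma_i\,D\mu^i+\beta\,\del_i\mu^i
+\frac{F(\mu,\mu)}{2(1-\nu)}
+\frac g6\,\epsilon^{ijklm}\gamma_i\,\del_j\gamma_k\,\del_l\gamma_m\Big).
\end{equation}
The integral is taken against $\Omega$, the fraction is expanded in powers of $\nu$, and $g$ is any nonzero complex number.

The BV pairing couples $\mu$ with $\gamma$ and $\nu$ with $\beta$.
The BRST operator $Q=\{S,-\}$ is accordingly read off from
\[
\delta S=\int\big(\delta\beta\,Q\nu+\delta\gamma_i\,Q\mu^i+\delta\mu^i\,Q\gamma_i+\delta\nu\,Q\beta\big).
\]
Integration by parts gives\footnote{In~\cite[\S1.4]{RSW} the factor $(1-\nu)^{-1}$ in the second line is printed outside the divergence. The two expressions agree at $\nu=0$.}
\begin{equation}\label{eq:Q}
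\begin{aligned}
Q\nu&=D\nu+\del_i\mu^i,\\
Q\mu^i&=D\mu^i+\del_j\Big(\frac{\mu^i\mu^j}{1-\nu}\Big)+gV^i(F),\\
Q\gamma_i&=D\gamma_i+\del_i\beta+\frac{\mu^jF_{ij}}{1-\nu},\\
Q\beta&=D\beta+\frac{F(\mu,\mu)}{2(1-\nu)^2}.
\end{aligned}
\end{equation}
These formulas define the super $L_\infty$ algebra $\cL=\Pi\cE$, with no support condition on the fields.
The \emph{global symmetry algebra} is its minimal model, that is, an equivalent $L_\infty$ algebra with zero differential.

\subsubsection{}
The statement of the theorem presupposes that $Q^2=0$, which follows from the classical master equation $QS=0$ of~\cite[\S1.3]{RSW}.
For completeness, here is a direct check.
We have
\[
\tfrac12QS=\int\big(Q\nu\,Q\beta+Q\mu^i\,Q\gamma_i\big).
\]
The terms quadratic in $D$ are $D$-exact.
The terms linear in $D$ add up to $\int D\ell=0$, where $\ell$ is the sum of the last three terms in the integrand of~\eqref{eq:action}.
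With $\rho=1-\nu$ and $\xi=\mu/\rho$, the rest of the integrand is
\[
\tfrac12\,\del_k(\rho\xi^k)\,\xi^i\xi^jF_{ij}
+\big(\del_k(\rho\xi^i\xi^k)+gV^i(F)\big)\big(\del_i\beta+\xi^jF_{ij}\big).
\]
The vector field multiplying $\del_i\beta$ is divergence-free, so the terms with $\beta$ integrate to zero.
Next, $V^i(F)F_{ij}=0$, because $6F_{ji}V^i(F)\,\Omega=\iota_{\del_j}(F\wedge F\wedge F)$ and there are no $(6,0)$-forms on $\CC^5$.
By the Leibniz rule, what remains equals $-\frac12\del_k(\rho\xi^k\xi^i\xi^j)F_{ij}$.
Its integral vanishes because the $\xi^i$ anticommute and $\del F=0$.

\section{Infinite-dimensional symmetry from two strict maps}
\label{s:sym}

\subsection{Statement of the theorem}

The super Lie algebra $E(5,10)$ has even part $\Vect_0$ and odd part $\Omega^2_{cl}$; as in~\cite{RSW}, we allow holomorphic coefficients.
Vector fields act by the Lie derivative, and the bracket of two odd elements is defined by $\iota_{[\alpha,\alpha']}\Omega=\alpha\wedge\alpha'$.
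Let $\varphi$ be the three-cochain given on two vector fields and one two-form by
\begin{equation}\label{eq:phi}
\varphi(\mu,\mu',\alpha)=\alpha(\mu,\mu')\big|_{z=0},
\end{equation}
extended by graded antisymmetry, and zero on triples of any other type.
It has degree three and odd internal parity, so its total parity is even.

\begin{thm}\label{thm:main}
Let $\cL$ be the super $L_\infty$ algebra defined by~\eqref{eq:Q}, with $g\neq0$.
\begin{enumerate}
\item The linearized BRST cohomology of $\cL$ is the direct sum of super Lie algebras $E(5,10)\oplus\CC$.
\item The cochain $\varphi$ is a cocycle and is not a coboundary.
The algebra $\cL$, and hence the global symmetry algebra, is equivalent to the $L_\infty$ central extension $\Ehat$ defined by $\varphi$.
\end{enumerate}
\end{thm}

Explicitly, $\Ehat$ is the super Lie algebra $E(5,10)\oplus\CC$ with one further bracket, namely $\varphi$, taking values in the even line $\CC$.
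In coordinates $(\mu,\alpha,b)$ on its parity shift, the vector field is
\begin{equation}\label{eq:QE}
Q\mu=-\tfrac12[\mu,\mu]-V(\alpha),\qquad
Q\alpha=-L_\mu\alpha,\qquad
Qb=\tfrac12\,\alpha(\mu,\mu)\big|_{z=0}.
\end{equation}
Indeed, $V(\alpha)=\frac12[\alpha,\alpha]$, so the first two equations say that $Qx=-\frac12[x,x]$ for $x=\mu+\alpha$, and the third polarizes to $\varphi$.
(The opposite sign convention for ternary brackets amounts to replacing $b$ by $-b$.)
We do not assume that~\eqref{eq:QE} squares to zero; this will come out of the proof.

\subsection{A subalgebra and a quotient}

\subsubsection{}
Let
\[
\cH=\Vect_0\oplus\,\Pi\Omega^1\oplus\cO\;\subset\;\cL
\]
consist of the fields with all components in $\cO\subset\cA$, with $\nu=0$, and with $\del_i\mu^i=0$.

\begin{lem}\label{lem:sub}
The subspace $\cH$ is a subalgebra of $\cL$, and its inclusion is a quasi-isomorphism.
\end{lem}

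\begin{proof}
On $\cH$ we have $D=0$ and $\del_j(\mu^i\mu^j)=-\mu^j\del_j\mu^i=-\frac12[\mu,\mu]^i$.
So~\eqref{eq:Q} becomes $Q\nu=0$ and
\begin{equation}\label{eq:QH}
Q\mu=-\tfrac12[\mu,\mu]+gV(F),\qquad
Q\gamma=\del\beta-\iota_\mu F,\qquad
Q\beta=\tfrac12F(\mu,\mu).
\end{equation}
These expressions have components in $\cO$, and $Q\mu$ is divergence-free.
Hence $Q$ is tangent to~$\cH$.

As a complex, $\cL$ is the direct sum of the cones of $\dv\colon\cA^{\oplus5}\to\cA$ and $\del\colon\cA\to\cA^{\oplus5}$, up to shifts.
By (P1) and the five lemma, replacing $\cA$ with $\cO$ gives a quasi-isomorphic subcomplex.
The map $\dv\colon\cO^{\oplus5}\to\cO$ is onto, by integration in $z_1$, so its cone may in turn be replaced with its kernel $\Vect_0$.
The resulting subcomplex is $\cH$.
\end{proof}

\subsubsection{}
Fix $c\in\CC$ with $c^2=-g$, and define the linear map
\[
p\colon\cH\to\Ehat,\qquad
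(\mu,\gamma,\beta)\mapsto(\mu,\alpha,b)=\big(\mu,\;c\,\del\gamma,\;c\,\beta(0)\big).
\]

\begin{lem}\label{lem:quot}
The map $p$ intertwines the vector fields~\eqref{eq:QH} and~\eqref{eq:QE}.
It is surjective, and its kernel is acyclic.
\end{lem}

\begin{proof}
Since $gV(F)=-V(cF)$, the first equation of~\eqref{eq:QH} is the first equation of~\eqref{eq:QE}.
Applying $c\,\del$ to the second gives $Q\alpha=-\del\iota_\mu\alpha=-L_\mu\alpha$, by Cartan's formula.
Multiplying the third by $c$ and evaluating at the origin gives $Qb=\frac12\alpha(\mu,\mu)|_{z=0}$.

By (P2), $p$ is onto.
Its kernel is the two-term complex
\[
\{\beta\in\cO:\beta(0)=0\}\xrightarrow{\ \del\ }\{\gamma\in\Omega^1:\del\gamma=0\},
\]
and this map is bijective, again by (P2).
\end{proof}

\subsubsection{}
The theorem follows at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $p$ is a linear surjection intertwining the vector fields, and $Q^2=0$ on $\cH$, the vector field~\eqref{eq:QE} squares to zero.
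The equation $Q^2b=0$ says that $\varphi$ is a cocycle.
By Lemmas~\ref{lem:sub} and~\ref{lem:quot},
\[
\cL\;\hookleftarrow\;\cH\;\xrightarrow{\ p\ }\;\Ehat
\]
are strict quasi-isomorphisms of super $L_\infty$ algebras.
This is the equivalence in~(2).

Strict maps preserve the binary bracket, so both maps induce isomorphisms of super Lie algebras on cohomology.
The algebra $\Ehat$ has zero differential, and its binary bracket is that of $E(5,10)\oplus\CC$.
This proves~(1).

Finally, $\del_1$, $\del_2$, and $\dd z_1\wedge\dd z_2$ span an abelian subalgebra of $E(5,10)$.
Every coboundary with trivial coefficients vanishes on an abelian subalgebra, whereas
\[
\varphi(\del_1,\del_2,\dd z_1\wedge\dd z_2)=1 .
\]
So $\varphi$ is not a coboundary.
\end{proof}

\section{An explicit map into the fields}
\label{s:map}

In applications one may prefer a single $L_\infty$ map $\Ehat\rightsquigarrow\cL$ to a chain of two.
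There is such a map with only a linear and a quadratic term.
Its shape is that of the map written for the residual supersymmetry algebra in~\cite[\S3.5]{RSW}.

Let $h$ be the radial homotopy operator of the holomorphic Poincar\'e lemma.
We need only that, for a holomorphic form $\omega$ of positive degree, $\del h\omega+h\del\omega=\omega$ and $h\omega$ vanishes at the origin.

\begin{prop}
The formula
\[
\sigma(\mu,\alpha,b)=(\mu,\gamma,\beta)=\big(\mu,\;c^{-1}h\alpha,\;c^{-1}(b+h\iota_\mu\alpha)\big)
\]
defines an $L_\infty$ quasi-isomorphism $\sigma\colon\Ehat\rightsquigarrow\cH\subset\cL$ with $p\circ\sigma=\mathrm{id}$.
\end{prop}

\begin{proof}
We have $F=\del\gamma=c^{-1}\alpha$ and $\beta(0)=c^{-1}b$, so $p\circ\sigma=\mathrm{id}$.
We show that~\eqref{eq:QE} implies the three equations~\eqref{eq:QH}.
The first is immediate.
The second is
\[
Q\gamma=-h\del\iota_\mu F=\del h\iota_\mu F-\iota_\mu F=\del\beta-\iota_\mu F.
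\]
Applying $Q$ to this equation gives $\del(Q\beta)=Q(\iota_\mu F)$.
On $\cH$, the relation $Q^2\gamma=0$ reads $Q(\iota_\mu F)=\del\big(\frac12F(\mu,\mu)\big)$.
This identity involves only $\mu$ and $F$, so it descends along $p$ to $\Ehat$.
Thus $Q\beta-\frac12F(\mu,\mu)$ is constant in $z$.
It vanishes at the origin by the last equation of~\eqref{eq:QE}, which proves the third equation.

The linear term of $\sigma$ is a right inverse of the quasi-isomorphism $p$, and so is itself a quasi-isomorphism.
\end{proof}

\end{document}
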